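\documentclass[leqno,12pt]{amsart}
\usepackage{a4,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\hll{\mathcal{H}^{\ell,\ell'}}
\newcommand\sfera{S^{2n-1}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Riesz means of small order on complex spheres]{Riesz means of small order for the sublaplacian on complex spheres: half of the Euclidean range is lost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask for which $p$ the Riesz means of every positive order for the sublaplacian on $\sfera\subset\CC^n$ converge in $L^p$. With $d=2n-1$, the Euclidean analogy suggests the range $|\frac1p-\frac12|\le\frac1{2d}$. We prove that for $n\ge3$ convergence fails as soon as $|\frac1p-\frac12|>\frac1{4d}$, on the sphere and on the Heisenberg group. The obstruction comes from the Pad\'e approximants of the arctangent.

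Using the Euclidean local smoothing theorem, we also show that the Euclidean range is exactly the right one if an $L^2$-norm is taken along the Hopf fibres, and we locate the critical index in $L^p$ within $\frac1{2d}$ for all $p$ and $n$.
\end{abstract}

\section{Introduction and statement of the main results}

The subject of this paper is the norm convergence of Riesz means for the sublaplacian on a complex sphere, above all when their order is close to zero.

Let $n\ge2$, $m=n-1$ and $d=2n-1$. The space $L^2(\sfera)$ is the orthogonal sum of the spaces $\hll$ of spherical harmonics of bidegree $(\ell,\ell')$. The sublaplacian $\cL$ acts on $\hll$ as multiplication by $\lambda_{\ell,\ell'}=2\ell\ell'+m(\ell+\ell')$, see \cite{Ge}. Its Riesz means are
$$
S_R^\delta=(1-\cL/R)_+^\delta,\qquad R>0,\quad \delta>0 .
$$
We write $\delta(p)$ for the \emph{critical index}, that is, the infimum of the $\delta>0$ for which these operators are uniformly bounded on $L^p$. Uniform boundedness is equivalent to the convergence of $S^\delta_Rf$ to $f$ for all $f\in L^p$. We define $\delta_H(p)$ in the same way for the sublaplacian $\cL_H$ on the Heisenberg group $H_m=\CC^m\times\RR$, which also has dimension $d$. Throughout,
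$$
1<p<\infty,\qquad \gamma=\Big|\frac1p-\frac12\Big| .
$$

Casarino and Peloso \cite{CP} proved that $\delta(p)\le d\gamma$. This improved on Alexopoulos and Lohou\'e \cite{AL} and matched the bound for $\delta_H(p)$ due to Mauceri \cite{Mau} and M\"uller \cite{Mu}. They asked for the true value of the index, and for an extension to mixed norms like those of \cite{Mu}. The multiplier theorem of Cowling, Klima and Sikora \cite{CKS} lowers the bound to $(d-1)\gamma$.

The natural benchmark is the Bochner--Riesz index of $\RR^d$,
$$
\delta_E(p)=\max\{d\gamma-\tfrac12,\,0\}.
$$
Martini showed that $\delta_H\ge\delta_E$; see \cite[Section 1]{MNSS}. M\"uller, Niedorf, Seeger and Stovall \cite{MNSS} recently proved that $\delta_H(p)=\delta_E(p)$ when $\gamma\ge\frac3{2(d+1)}$, and raised the problem of enlarging this range. In $\RR^d$ itself the formula holds for all $p$, as a consequence of the local smoothing theorem of \cite{OAI}. In particular, Euclidean means of every positive order converge when $\gamma\le\frac1{2d}$.

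Our main result says that at least half of that interval is lost for the sublaplacian, however large the dimension.

\begin{theorem}\label{main}
Let $n\ge3$. Then
$$
\delta(p)\ \ge\ \delta_H(p)\ \ge\ \frac{4d\gamma-1}{8(2d-1)} .
$$
In particular, if $\gamma>\frac1{4d}$, there are $\delta>0$ and $f\in L^p(\sfera)$ such that $\sup_R\|S_R^\delta f\|_p=\infty$.
\end{theorem}

Much of the literature, starting from \cite{He,MS}, shows that the topological dimension $d$ can replace the homogeneous dimension $d+1$ in multiplier theorems. For the present question neither is the right parameter. The range of summability is at most that of a Euclidean space of dimension $2d$.

The whole loss is due to the single non-horizontal direction. To see this, consider the spaces $L^p(L^r)$ with norms
$$
\|f\|_{p,r}=\bigg(\int_{\sfera}\Big(\frac1{2\pi}\int_0^{2\pi}|f(e^{it}\zeta)|^r\,dt\Big)^{p/r}d\sigma(\zeta)\bigg)^{1/p}.
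$$
On $H_m$ they correspond to M\"uller's spaces $L^p(\CC^m,L^r(\RR))$. Let $\delta(p,r)$ and $\delta_H(p,r)$ be the critical indices in these spaces, so that $\delta(p,p)=\delta(p)$.

\begin{theorem}\label{mixed}
Let $n\ge2$. Then $\delta(p,2)=0$ if and only if $\gamma\le\frac1{2d}$. The same holds for $\delta_H(p,2)$.
\end{theorem}

The proof also bounds the excess of $\delta(p)$ over the Euclidean index.

\begin{theorem}\label{upper}
Let $n\ge2$. Then
$$
\delta_H(p)\le\delta(p)\le
\begin{cases}
\gamma&\text{if }\gamma\le\frac1{2d},\\[2pt]
d\gamma-\frac12+\frac{1-2\gamma}{2(d-1)}&\text{if }\gamma\ge\frac1{2d}.
\end{cases}
$$
Hence $0\le\delta(p)-\delta_E(p)\le\frac1{2d}$ for all $p$.
\end{theorem}

The order $1/d$ of this excess is optimal. Indeed, for $n\ge3$ and $p=\frac{2d}{d-1}$ we have $\delta_E(p)=0$, while $\frac1{16d}<\delta(p)\le\frac1{2d}$.

We do not determine $\delta(p)$ exactly. In particular, for $n\ge 3$ we do not prove that it vanishes for any $p\neq2$. Theorem \ref{upper} and the sufficiency in Theorem \ref{mixed} use the preprint \cite{OAI}, whose result is stated below as Theorem \ref{LS}. Theorem \ref{main} and the necessity in Theorem \ref{mixed} do not depend on it.

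The plan of the proof of Theorem \ref{main} is as follows. As in Fefferman's work on the ball multiplier \cite{Fe}, we test a vector-valued inequality on wave packets that follow a family of geodesics. Curved trajectories can be compressed more than straight ones, as Bourgain \cite{Bo} and Minicozzi and Sogge \cite{MiS} discovered. The compression is measured by the order of vanishing of a Jacobian, an idea found in \cite{GWZ,DGGZ}. For lines in $\RR^d$ this order is at most $d-1$. Our new point is that the order $2d-1$ occurs along a Heisenberg geodesic: a suitable family has as its Jacobian the error term of a Pad\'e approximant of the arctangent.

For the upper bounds we write functions of $\cL$ as averages of the wave group of the round sphere, composed with multipliers along the Hopf fibres.

We write $a\lesssim b$ for $a\le Cb$, with $C$ independent of the scale parameters, and $\eps$ denotes an arbitrarily small positive number.

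\section{Preliminaries}

By duality we may assume $p\ge2$, and we do so from now on. The exponent $r$ is always $2$ or $p$. By Khintchine's inequality, a bounded operator on $L^p(L^r)$ extends to functions with values in a Hilbert space, with comparable norm.

\subsubsection*{The sphere and the Heisenberg group}
We give $H_m$ the product $(z,t)(z',t')=(z+z',t+t'+\im\bar z\cdot z')$. With $z_j=x_j+iy_j$, put
$$
X_j=\partial_{x_j}-y_j\partial_t,\qquad X_{m+j}=\partial_{y_j}+x_j\partial_t,\qquad \cL_H=-\frac12\sum_{j=1}^{2m}X_j^2 .
$$
On the sphere, the quadratic form of $\cL$ is half the integral of the squared horizontal gradient. Consider the chart
$$
\Phi(z,t)=e^{-it}\big(z,\sqrt{1-|z|^2}\big),\qquad |z|<1,\quad t\in\RR/2\pi\ZZ .
$$
In it the surface measure is $dz\,dt$, the Hopf fibres are the sets where $z$ is constant, and the horizontal bundle is the kernel of $dt-\im\bar z\cdot dz$. This bundle is spanned by the $X_j$. Thus, in the chart $\Phi_R(z,t)=\Phi(z/\sqrt R,t/R)$, the operator $\cL/R$ has quadratic form
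\begin{equation}\label{form}
\frac12\int\sum_{j,k}g^{jk}(z/\sqrt R)\,X_jf\,\overline{X_kf}\,dz\,dt ,
\end{equation}
where $g$ is smooth and $g(0)=I$.

We use the Gaussian heat kernel bounds \cite{VSC} and the finite propagation speed \cite{Me} for these operators.

\subsubsection*{Smooth multipliers}
Let $\cN_R(F)$ be the norm of $F(\cL/R)$ on $L^p(L^r)$, and let $\cN_\infty(F)$ be that of $F(\cL_H)$. By dilation, $\cN_\infty(F)$ is also the norm of $F(\cL_H/R)$ for every $R$. Given a Schwartz function $\psi$ and $K\ge4$, we write
$$
\psi_K(x)=\psi\big(K(1-x)\big).
$$

\begin{lemma}\label{smooth}
The following statements hold, and so do their analogues for $\cN_\infty$ and $\delta_H$.
\begin{itemize}
\item[(i)] $\sup_{R\ge1}\cN_R(F)$ is bounded by a Schwartz seminorm of $F$.
\item[(ii)] If $\delta>\delta(p,r)$, then $\cN_R(\psi_K)\lesssim K^\delta$ for every Schwartz function $\psi$.
\item[(iii)] Let $\alpha\ge0$. If $\cN_R(\psi_K)\lesssim K^\alpha$ for $R\ge1$ and every $\psi\in C_c^\infty(-2,2)$, then $\delta(p,r)\le\alpha$.
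\end{itemize}
\end{lemma}

\begin{proof}
It is a standard consequence of the Gaussian bounds that the kernel of $F(\cL/R)$ is integrable in each variable, with the bound required in (i). The operator commutes with translations along the fibres. Young's inequality on the fibres and Schur's test on the base give (i).

For (ii), write $\psi(y)=\int(y-v)_+^\delta w(v)\,dv$, where $w$ is a multiple of the fractional derivative of $\psi$ of order $\delta+1$. The function $w$ is integrable and decreases rapidly at $-\infty$. With $s=1-v/K$ we have
$$
\psi_K(x)=K^\delta\int_{-\infty}^K s^\delta(1-x/s)_+^\delta\,w(v)\,dv,\qquad x\ge0,
$$
and (ii) follows.

For (iii), use (i) and a decomposition
$(1-x)_+^\delta=F_0(x)+\sum_{\nu\ge2}2^{-\nu\delta}\psi_{2^\nu}(x)$
on $x\ge0$, with $F_0\in C_c^\infty$ and $\psi\in C_c^\infty(-2,2)$. For $R<1$, $S^\delta_R$ is the projection onto the constants.
\end{proof}

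\subsubsection*{A two-sided transference}
The passage from the sphere to $H_m$ is classical \cite{RR,DG}; see also \cite{KST}. We need a quantitative form that works in both directions.

\begin{lemma}\label{compare}
Let $\psi\in C_c^\infty(-2,2)$. There is $C_0$ such that, if $K\ge4$ and $R\ge K^{C_0}$, then
$$
\cN_R(\psi_K)\lesssim1+\cN_\infty(\psi_K),\qquad \cN_\infty(\psi_K)\lesssim1+\cN_R(\psi_K).
$$
Consequently $\delta_H(p,r)\le\delta(p,r)$.
\end{lemma}

\begin{proof}
Let $\rho=K^2$. Multiply the Fourier transform of $y\mapsto\psi_K(y^2)$ by $\chi(\cdot/\rho)$, where $\chi\in C_c^\infty(-1,1)$ is even and equals $1$ near $0$. This gives $\psi_K=G+G_0$ on $[0,\infty)$, where $G_0$ stays in a bounded set of Schwartz functions and $y\mapsto G(y^2)$ has Fourier support in $[-\rho,\rho]$. By Lemma \ref{smooth}(i) it suffices to compare $\cN_R(G)$ and $\cN_\infty(G)$.

Let $T$ be either $G(\cL_H)$ or $G(\cL/R)$, the latter read in the chart $\Phi_R$. It propagates supports by a control distance $O(\rho)$. Let $\cN^{\rm loc}$ be its norm on functions supported in
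$$
\cQ=\{|z|\le\rho,\ |t|\le\rho^2\}.
$$
We claim that $\|T\|\lesssim\cN^{\rm loc}$. Partition the space of fibres into cells of diameter about $\rho$. The images under $T$ of the pieces of $f$ lie over sets with bounded overlap. By invariance under $U(n)$, or under left translations, we may therefore assume that $f$ is supported in $|z|\le\rho$. Cut $f$ along $t$-intervals of length about $\rho^2$, and let $f_k$ be the pieces translated into $\cQ$. Bounded overlap in $t$ gives
$$
\|Tf\|_{p,r}\lesssim\Big\|\Big(\sum_k|Tf_k|^r\Big)^{1/r}\Big\|_{p,r}
\lesssim\cN^{\rm loc}\Big\|\Big(\sum_k|f_k|^r\Big)^{1/r}\Big\|_{p,r}
=\cN^{\rm loc}\|f\|_{p,r}.
$$
The second inequality is trivial for $r=p$ and is the Hilbert-valued extension for $r=2$. This proves the claim.

It remains to compare the two local norms. Define $\widetilde\cL$ on $H_m$ by \eqref{form}, keeping the coefficients for $|z|\le C\rho$ and changing them smoothly to $I$ for $|z|\ge2C\rho$. The new coefficients are $I+O(\rho R^{-1/2})$. If $C$ is large, finite propagation gives $G(\cL/R)f=G(\widetilde\cL)f$ for $f$ supported in $\cQ$. The resolvent identity for quadratic forms gives
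$$
\big\|(1+\widetilde\cL)^{-1}-(1+\cL_H)^{-1}\big\|_{(L^2,L^2)}\lesssim\rho R^{-1/2}.
$$
We can write $G(x)=\phi(1/(1+x))$, with $\phi$ supported in $[0,2]$ and $\|\phi\|_{C^2}\lesssim K^2$. Fourier inversion for $\phi$ then shows that $D=G(\widetilde\cL)-G(\cL_H)$ has norm $O(K^4R^{-1/2})$ on $L^2$.

By the heat kernel bounds, the kernel of $D$ is uniformly bounded. Hence $D$ maps $L^2(\cQ)$ to $L^\infty$ with norm $O(K^C)$. If $f$ is supported in $\cQ$, then $Df$ is supported in a fixed dilate of $\cQ$. Interpolation and H\"older's inequality yield
$$
\|Df\|_{p,r}\lesssim K^CR^{-1/p}\|f\|_{p,r},
$$
which proves both inequalities. The last assertion follows from Lemma \ref{smooth}(ii) and (iii).
\end{proof}

\subsubsection*{Euclidean local smoothing}
The next statement is Sogge's local smoothing conjecture at the critical exponent. It is proved in \cite{OAI3} for $d=3$ and in \cite{OAI} for all $d$. For the latter we rely on the account in \cite{Rough}.

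\begin{theorem}\label{LS}
Let $p_d=\frac{2d}{d-1}$. For every $\eps>0$,
$$
\big\|e^{is\sqrt{-\Delta}}g\big\|_{L^{p_d}([1,2]\times\RR^d)}\le C_\eps\|g\|_{W^{\eps,p_d}(\RR^d)} .
$$
\end{theorem}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{compare} we may work on $H_m$. We first describe the geodesics close to a fixed helix.

For $a,b\in\CC^m$ with $b\ne0$, and $t_0\in\RR$, the curve
\begin{equation}\label{geod}
z=a+be^{i\varphi},\qquad t=t_0+|b|^2\varphi+\im(\bar a\cdot b\,e^{i\varphi})
\end{equation}
is a geodesic. With $\varphi=\sqrt2\,\tau/|b|$, it is the projection $x(\tau)$ of a bicharacteristic $(x(\tau),\xi(\tau))$ on which the symbol of $\cL_H$ equals $1$. The bicharacteristic depends smoothly on the parameters.

Let $\Gamma_0$ be the curve with $a=0$, $b=(1,0,\dots,0)$ and $t_0=0$. Near an arc of it we use coordinates $(\theta,y,\varrho,w)$, where $|\theta|<1$ and $w\in\CC^{m-1}=\RR^{2m-2}$, defined by
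$$
z_1=(1+\varrho)e^{i\theta},\qquad (z_2,\dots,z_m)=e^{i\theta/2}w,\qquad t=\theta+2y .
$$
Here $(\theta,\varrho,w)$ are coordinates on the base $\CC^m$, and $y$ runs along the fibre.

Take $a=(a_1,a')$ and $b=(1+\beta,b')$ with $\beta$ real. To first order in the parameters, $\theta=\varphi+\im(a_1e^{-i\varphi})$, and \eqref{geod} becomes
$$
y=\tfrac12t_0+\beta\theta-\im(a_1e^{-i\theta}),\quad
\varrho=\beta+\re(a_1e^{-i\theta}),\quad
w=a'e^{-i\theta/2}+b'e^{i\theta/2}.
$$
Thus the first variations, which we call \emph{Jacobi fields}, are exactly the functions
\begin{equation}\label{jacobi}
\theta\mapsto\big(y(\theta),\ y'(\theta),\ w_0\cos\tfrac\theta2+w_1\sin\tfrac\theta2\big)\in\RR^{2m},
\end{equation}
with $y\in\operatorname{span}\{1,\theta,\cos\theta,\sin\theta\}$ and $w_0,w_1\in\RR^{2m-2}$. A \emph{Jacobi matrix} is a $2m\times2m$ matrix $B(\theta)$ whose columns are Jacobi fields.

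Theorem \ref{main} follows from the next two propositions, with $\kappa=4m+1=2d-1$.

\begin{proposition}\label{criterion}
Let $B$ be a Jacobi matrix with $\det B\not\equiv0$ and $\det B(\theta)=O(\theta^\kappa)$ as $\theta\to0$, where $\kappa\ge2$. Then
\begin{equation}\label{lower}
\delta_H(p)\ge\frac{(\kappa+1)\gamma-\frac12}{4\kappa}.
\end{equation}
If the first column of $B$ is $(1,0,\dots,0)$, the same bound holds for $\delta_H(p,2)$.
\end{proposition}

\begin{proposition}\label{pade}
If $m\ge2$, there is a Jacobi matrix with $\det B\not\equiv0$ and $\det B(\theta)=O(\theta^{4m+1})$.
\end{proposition}

We begin with the second one. Put $k=m-1\ge1$ and $s=\tan(\theta/2)$. All polynomials below have real coefficients.

\begin{lemma}\label{poly}
There are polynomials $h_i,c_i,g_i$, $i=1,2$, with
\begin{equation}\label{degrees}
\deg c_i\le k,\qquad \deg g_i\le k+1,\qquad \deg(h_i+sg_i)\le k+1,
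\end{equation}
such that
$$
W(s)=h_1\,(g_2+c_2\arctan s)-h_2\,(g_1+c_1\arctan s)
$$
is $O(s^{4m+1})$ and is not identically zero.
\end{lemma}

\begin{proof}
The pairs $(P,Q)$ of polynomials of degree at most $2m=2k+2$ form a space of dimension $4m+2$. So there is a nonzero pair with
$$
Q(s)\arctan s+P(s)=O(s^{4m+1}).
$$
Clearly $Q\ne0$. The left side is not identically zero, because $\arctan$ is not rational. Also $P/Q$ is not constant, because $Q\cdot(\arctan s+c)$ vanishes at $0$ to order at most $2m+1$.

Choose distinct real numbers $s_0,\dots,s_{k+1}$ at which $Q\ne0$ and on which $P/Q$ is not constant. Consider the hyperplane $\sum_j\omega_jQ(s_j)=0$ in $\RR^{k+2}$. It is not a coordinate hyperplane, and $\sum_j\omega_jP(s_j)$ does not vanish identically on it. Hence there are $\omega_j$, all nonzero, such that
$$
\sum_j\omega_jQ(s_j)=0,\qquad\sum_j\omega_jP(s_j)=1 .
$$
Let $h_1=\prod_j(s-s_j)$. Define $h_2,c_1,g_1$, of degree at most $k+1$, by
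$$
h_2(s_j)=\frac1{\omega_jh_1'(s_j)},\qquad
c_1(s_j)=-\frac{Q(s_j)}{h_2(s_j)},\qquad
g_1(s_j)=-\frac{P(s_j)}{h_2(s_j)} .
$$
By Lagrange's formula, the coefficient of $s^{k+1}$ is $-\sum\omega_jQ(s_j)=0$ in $c_1$, and $-\sum\omega_jP(s_j)=-1$ in $g_1$. Since $h_1$ is monic of degree $k+2$, \eqref{degrees} holds for $i=1$.

Finally,
$$
c_2=\frac{Q+h_2c_1}{h_1},\qquad g_2=\frac{P+h_2g_1}{h_1}
$$
are polynomials of degree at most $k$. So \eqref{degrees} holds for $i=2$, and $W=Q\arctan s+P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pade}]
For $q=(q_0,q_1,q_2,q_3)\in\RR^4$ let
$$
y_q(\theta)=q_0\frac{\theta+\sin\theta}2+q_1\frac{1-\cos\theta}2+q_2\frac{\theta-\sin\theta}2+q_3 .
$$
With the prime denoting $d/d\theta$, a direct computation gives
\begin{equation}\label{rows}
\begin{aligned}
(1+s^2)\,y_q'&=q_0+q_1s+q_2s^2,\\
y_q-s\,y_q'&=(q_3-sq_2)+(q_0+q_2)\arctan s .
\end{aligned}
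\end{equation}

Let $(h,c,g)$ satisfy \eqref{degrees}. We claim that there are polynomials $q_0,\dots,q_3$ of degree at most $k$ with
\begin{equation}\label{realize}
h=q_0+q_1s+q_2s^2,\qquad c=q_0+q_2,\qquad g=q_3-sq_2 .
\end{equation}
Let $\mu$ be the coefficient of $s^{k+2}$ in $h$, so that $-\mu$ is the coefficient of $s^{k+1}$ in $g$. Put
$$
q_2=\mu s^k+c(0)-h(0),\qquad q_0=c-q_2,\qquad q_3=g+sq_2 .
$$
Since $k\ge1$, these have degree at most $k$. Moreover $h-c-(s^2-1)q_2$ has degree at most $k+1$ and vanishes at $0$. Dividing it by $s$ gives $q_1$, and the claim follows.

Apply this to the two triples of Lemma \ref{poly}, and write the resulting vectors of polynomials as $q^i(s)=\sum_{j=0}^kq^{i,j}s^j$, with $q^{i,j}\in\RR^4$. The coefficients of a Jacobi field must be constant. We remove the dependence on $s$ by the companion-matrix linearization of a matrix polynomial, using the $w$-directions as auxiliary variables.

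Write $v\in\RR^{2m}$ as $(v_{i,j})$, with $i=1,2$ and $0\le j\le k$. Let $B(\theta)v=(y_q,y_q',w)$, where $q=\sum_{i,j}v_{i,j}q^{i,j}$ and the $2k=2m-2$ components of $w$ are
$$
w_{i,j}=v_{i,j}\cos\tfrac\theta2-v_{i,j-1}\sin\tfrac\theta2,\qquad i=1,2,\quad 1\le j\le k .
$$
By \eqref{jacobi}, $B$ is a Jacobi matrix.

To compute its determinant at a given $\theta$, replace the basis vectors $e_{i,0}$ by $\sum_js^je_{i,j}$. This change of basis has determinant $1$. On the two new vectors, $w=0$ and $q=q^i(s)$. On the vectors $e_{i,j}$ with $j\ge1$, the $w$-rows form a triangular block with diagonal entries $\cos(\theta/2)$. By \eqref{rows} and \eqref{realize},
$$
\det B(\theta)=\pm\cos^{2k}(\theta/2)\,(1+s^2)^{-1}\,W(s).
$$
The proposition follows from Lemma \ref{poly}.
\end{proof}

We turn to Proposition \ref{criterion}. For small $h>0$ let
$$
U(\tau)=\exp\big(i\tau(1-h^2\cL_H)/h\big).
$$
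We use the standard first-order Gaussian beams \cite{Ra,CR}, whose construction does not require ellipticity. Along a bicharacteristic as above there are a smooth function $\alpha(\tau)\neq0$ and smooth symmetric matrices $M(\tau)$ with $\im M>0$ such that, with $S'=\xi\cdot x'$, the functions
$$
\phi_\tau(x)=\alpha(\tau)\exp\frac ih\Big[S(\tau)+\xi(\tau)\cdot(x-x(\tau))+\tfrac12M(\tau)(x-x(\tau))\cdot(x-x(\tau))\Big]
$$
satisfy
\begin{equation}\label{beam}
\|U(\tau)\phi_0-\phi_\tau\|_2\lesssim h^{1/2}h^{d/4}.
\end{equation}
All bounds are uniform for bounded $\tau$ and for geodesics close to $\Gamma_0$. Distances in $H_m=\RR^d$ are Euclidean in the rest of this section.

\begin{lemma}\label{packets}
For fixed $\chi\in C_c^\infty(\RR)$ put $f_\chi=h^{-1/2}\int\chi(\tau)\phi_\tau\,d\tau$. There is $c>0$ such that the following hold for small $h$.
\begin{itemize}
\item[(i)] $|f_\chi(x)|\lesssim\exp\big(-c\dist(x,x(\supp\chi))^2/h\big)$.
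\item[(ii)] If $\chi=1$ near $0$, then $|f_\chi(x)|\ge c$ whenever $|x-x(\tau_0)|\le h^{1/2}$ for some $|\tau_0|\le c$.
\item[(iii)] If $T=\int\chi_1(\tau)U(\tau)\,d\tau$ with $\chi_1\in C_c^\infty$, then $\|Tf_\chi-f_{\chi_1*\chi}\|_2\lesssim h^{d/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|\phi_\tau(x)|\lesssim\exp(-2c|x-x(\tau)|^2/h)$. Also $|x(\tau)-x(\tau')|\gtrsim|\tau-\tau'|$, because the $t$-coordinate increases along the curve at a rate bounded below. This gives (i). Part (iii) follows from \eqref{beam} and the unitarity of $U$.

For (ii), write $x=x(\tau_0)+h^{1/2}e$ and $\tau=\tau_0+h^{1/2}\sigma$. The $\tau$-derivative of the bracket in $\phi_\tau$ is
$$
(\xi'-Mx')\cdot(x-x(\tau))+O(|x-x(\tau)|^2).
$$
By dominated convergence, uniformly in $|e|\le1$ and $|\tau_0|\le c$,
$$
\frac{f_\chi(x)}{\phi_{\tau_0}(x)}=\int_\RR\exp\Big(i(\xi'-Mx')\cdot\big(\sigma e-\tfrac12\sigma^2x'\big)\Big)\,d\sigma+o(1),
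$$
with the coefficients evaluated at $\tau_0$. Since $\im Mx'\cdot x'>0$, this is a convergent Gaussian integral, and it is bounded away from zero. So is $|\phi_{\tau_0}(x)|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Choose the parameters $t_0,\beta,a,b'$ as linear functions of $v\in\RR^{2m}$ so that the corresponding geodesic $\Gamma_v$ is the graph
\begin{equation}\label{graph}
(y,\varrho,w)=B(\theta)v+O(|v|^2).
\end{equation}
Put
$$
\eta=h^{1/4},\qquad \epsilon=\eta^{1/\kappa}.
$$
We let $v$ range over the ball $|v|\le\eta$, and write $\mathbb E$ for the average over this ball. The packets have width $h^{1/2}=\eta^2$, which is also the size of the error in \eqref{graph}.

Since $\det B$ is analytic, there is $\theta_1\in(0,\frac12)$ with $\det B(\theta_1)\ne0$. Fix $\chi$ of integral $1$, supported in a short interval around $\theta_1/\sqrt2$. Fix $\chi_1\in C_c^\infty$ equal to $1$ near $-\supp\chi$, so that $\chi_1*\chi=1$ near $0$. The operator $T$ of Lemma \ref{packets}(iii) equals $\psi_{1/h}(h^2\cL_H)$, where $\psi(u)=\int\chi_1(\tau)e^{i\tau u}d\tau$. So, if $\delta>\delta_H(p,r)$, Lemma \ref{smooth}(ii) gives
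\begin{equation}\label{vector}
\big\|(\mathbb E|Tf^v|^2)^{1/2}\big\|_{p,r}\lesssim h^{-\delta}\,\big\|(\mathbb E|f^v|^2)^{1/2}\big\|_{p,r},
\end{equation}
where $f^v$ is the packet $f_\chi$ along $\Gamma_v$.

We first bound the right side. Let $\Gamma$ be the arc of $\Gamma_0$ that corresponds to $\supp\chi$. By the inverse function theorem, the curves $\Gamma_v$ with $v$ small foliate a fixed neighbourhood of $\Gamma$. If $\dist(x,\Gamma)\le C\eta$ and $x$ lies on the leaf $\Gamma_{v(x)}$, then Lemma \ref{packets}(i) gives
$$
|f^v(x)|\lesssim\exp(-c|v-v(x)|^2/\eta^4).
$$
Hence $\mathbb E|f^v(x)|^2\lesssim\eta^{2m}$. If $\dist(x,\Gamma)>C\eta$ with $C$ large, then $x$ is at distance at least $\frac12\dist(x,\Gamma)$ from all the arcs involved. In both cases
$$
(\mathbb E|f^v(x)|^2)^{1/2}\lesssim\eta^m\exp\big(-c\dist(x,\Gamma)^2/\eta^2\big).
$$
Integrating first in $y$ and then in $(\theta,\varrho,w)$, we obtain
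\begin{equation}\label{input}
\big\|(\mathbb E|f^v|^2)^{1/2}\big\|_{p,r}\lesssim\eta^{m+\frac1r+\frac{2m-1}p}
=\begin{cases}\eta^{2m-2m\gamma},&r=p,\\ \eta^{2m-(2m-1)\gamma},&r=2.\end{cases}
\end{equation}

For the left side of \eqref{vector}, let $E$ be the set of points with $|\theta|\le\epsilon$ for which $(y,\varrho,w)$ lies within $C\eta^2$ of the ellipsoid $\{B(\theta)v:|v|\le\eta\}$. By \eqref{graph}, for each $v$ the set $E$ contains the $\eta^2$-neighbourhood of an arc of $\Gamma_v$ of length comparable to $\epsilon$. Lemma \ref{packets}(ii) and (iii) give
\begin{equation}\label{output}
\|Tf^v\|_{L^2(E)}\ge c\,\epsilon^{1/2}\eta^{2m}-C\eta^{2m+1}\gtrsim\epsilon^{1/2}\eta^{2m}.
\end{equation}
If $\sigma_i(\theta)$ are the singular values of $B(\theta)$, then for $|\theta|\le\epsilon$
$$
\prod_i(\sigma_i(\theta)+\eta)\le|\det B(\theta)|+C\eta\lesssim\eta .
$$
Therefore $|E|\lesssim\epsilon\,\eta^{2m+1}$.

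Let $r=p$. By H\"older's inequality and \eqref{vector}--\eqref{output},
$$
\epsilon^{1/2}\eta^{2m}\lesssim|E|^\gamma\,h^{-\delta}\,\eta^{2m-2m\gamma}.
$$
This means that
\begin{equation}\label{final}
\epsilon^{1/2}\lesssim(\epsilon\eta)^\gamma h^{-\delta}=\epsilon^{(\kappa+1)\gamma-4\kappa\delta}.
\end{equation}
Letting $h\to0$ proves \eqref{lower}.

Now let $r=2$, and suppose that the first column of $B$ is $(1,0,\dots,0)$. The $(\varrho,w)$-rows of $B$ then consist of a zero column and a square block with determinant $\det B$. The same count shows that the projection $E'$ of $E$ to $\CC^m$ has measure $O(\epsilon\eta^{2m})$. H\"older's inequality on $\CC^m$ gives
$$
\epsilon^{1/2}\eta^{2m}\lesssim|E'|^\gamma\,h^{-\delta}\,\eta^{2m-(2m-1)\gamma},
$$
which is again \eqref{final}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Proofs of Theorems \ref{mixed} and \ref{upper}}

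Let $\Lambda$ and $\Theta$ act on $\hll$ as multiplication by $\ell+\ell'+m$ and $\ell-\ell'$ respectively. Then $\Lambda=(-\Delta_{\sfera}+m^2)^{1/2}$, the operator $e^{i\tau\Theta}$ is the rotation $f\mapsto f(e^{i\tau}\cdot)$, and
$$
2\cL=\Lambda^2-\Theta^2-m^2 .
$$

We first move Theorem \ref{LS} to the sphere. The Penrose transform and the periodicity of the wave group are used for this purpose in \cite[Appendix A]{Lusin}.

\begin{lemma}\label{wave}
Let $p=p_d$ and $\beta\in C_c^\infty(\RR)$. For all $N\ge2$ and $T>0$,
$$
\frac1T\int_{-T}^T\big\|e^{i\tau\Lambda}\beta(\Lambda/N)f\big\|_{p,r}^p\,d\tau\lesssim N^\eps\|f\|_{p,r}^p .
$$
\end{lemma}

\begin{proof}
The operators commute with rotations. So the case $r=2$ follows from the Hilbert-valued extension of the case $r=p$, applied to $\zeta\mapsto f(e^{i\cdot}\zeta)\in L^2(0,2\pi)$.

Let $r=p$, $\|f\|_p=1$ and $g=\beta(\Lambda/N)f$. By a partition of unity, it suffices to treat the solution $V$ of $\partial_\tau^2V+\Lambda^2V=0$ with data $(\chi g,i\chi\Lambda g)$, where $\chi$ is supported within distance $\pi/4$ of a pole. These data have norm $O(N^\eps)$ in $W^{\eps,p}\times W^{\eps-1,p}$, and norm $O(N^{C_k})$ in each $C^k$.

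Let $\vartheta$ be the Riemannian distance from the pole. The Penrose map, given by $s\pm|x|=\tan\frac{\tau\pm\vartheta}2$, identifies the region $\{|\tau|+\vartheta<\pi\}$ conformally with $\RR^{1+d}$. Its conformal factor is
$$
\Omega=2\big(1+(s+|x|)^2\big)^{-1/2}\big(1+(s-|x|)^2\big)^{-1/2}\lesssim(1+|s|)^{-1}.
$$
The function $u=\Omega^{(d-1)/2}V$ solves the Euclidean wave equation. Its data $(u_0,u_1)$ are supported in a fixed ball and satisfy the same bounds as those of $V$. Because of the compact support, $(-\Delta)^{-1/2}u_1$ also has norm $O(N^\eps)$ in $W^{\eps,p}$.

Rescaling Theorem \ref{LS} to dyadic time intervals and renaming $\eps$, we get
\begin{equation}\label{euclid}
\int_{|s|\le T}\|u(s)\|_p^p\,ds\lesssim T(1+T)^\eps N^\eps,\qquad T>0 .
\end{equation}
If $T\le\pi/8$, then $\Omega\approx1$ and $|s|\lesssim T$ on the part of the support of $V$ where $|\tau|\le T$. In this case \eqref{euclid} proves the lemma.

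For larger $T$, note that $|V|$ is invariant under $(\tau,\zeta)\mapsto(\tau+\pi,-\zeta)$. Both $\{|\tau|+\vartheta<\pi\}$ and $[0,\pi]\times\sfera$ are fundamental domains for this map. Since $|V|^p=\Omega^{-d}|u|^p$ and $d\tau\,d\sigma=\Omega^{d+1}ds\,dx$,
$$
\int_0^\pi\|V(\tau)\|_p^p\,d\tau\lesssim\int_\RR\|u(s)\|_p^p\,\frac{ds}{1+|s|}.
$$
The dispersive bound $\|u(s)\|_\infty\lesssim N^C(1+|s|)^{-(d-1)/2}$ and the $L^2$-bound give $\|u(s)\|_p^p\lesssim N^{C_1}(1+|s|)^{-1}$. So the range $|s|>N^{C_1}$ contributes $O(1)$. By \eqref{euclid} the rest contributes $O(N^{C\eps})$. Periodicity finishes the proof.
\end{proof}

\begin{proposition}\label{bump}
Let $2\le p\le p_d$ and $\psi\in C_c^\infty(-2,2)$. For $K\ge4$ and $1\le R\le\infty$,
$$
\cN_R(\psi_K)\lesssim K^{\frac12-\frac1r+\eps}.
$$
\end{proposition}

\begin{proof}
By interpolation with $L^2$ we may take $p=p_d$. We first prove that, for finite $R$,
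\begin{equation}\label{weak}
\cN_R(\psi_K)\lesssim K^{\frac12-\frac1r}R^\eps .
\end{equation}
If $\psi_K(\lambda_{\ell,\ell'}/R)\ne0$, then $\ell+\ell'+m\le N:=2R+m$. So we may insert a factor $\beta(\Lambda/N)$ with $\beta=1$ on $[0,1]$.

Decompose smoothly in the eigenvalue $j$ of $\Theta$, using $O(\log N)$ cutoffs $\chi(j/J)$. One of them has $J=\sqrt R$ and is supported in $|j|\le2J$. The others have $J\ge\sqrt R$ and are supported in $J/2\le\pm j\le2J$. By the symmetry between $\ell$ and $\ell'$, it is enough to treat the first cutoff and those with the positive sign.

Let $u=2\ell'+m>0$ be the eigenvalue of $\Lambda-\Theta$. Then
$$
\frac{\lambda_{\ell,\ell'}}R=q\Big(\frac{Ju}R,\frac jJ\Big),\qquad\text{where}\quad q(v,\omega)=\frac R{2J^2}v^2+v\omega-\frac{m^2}{2R}.
$$
For real $j$ define
$$
b_\tau(j)=\frac{\chi(j/J)}{2\pi}\int_0^\infty\psi_K\big(q(Ju/R,j/J)\big)e^{-i\tau u}\,du .
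$$
On the support of this expression, $\frac12\le q\le\frac32$. It follows that $v\approx1$, that all derivatives of $q$ are bounded, and that $\partial_vq\ge q/v\gtrsim1$. Thus the integrand, without its exponential factor, is a bump in $u$ of width $\mu=R/(JK)$, and applying $J\partial_j$ costs a factor $K$. Two integrations by parts give
$$
|b_\tau(j)|+K^{-1}J\,|\partial_jb_\tau(j)|\lesssim w(\tau):=\mu(1+\mu|\tau|)^{-2}.
$$
By Bernstein's inequality, the Fourier series with coefficients $b_\tau(j)$ has $L^1$-norm $O(K^{1/2}w(\tau))$ on the circle. Interpolating with Plancherel's theorem, $b_\tau(\Theta)$ has norm $O(K^{1/2-1/r}w(\tau))$ on $L^r$ of each fibre, and hence on $L^p(L^r)$.

Fourier inversion in $u$ gives
$$
\chi(\Theta/J)\,\psi_K(\cL/R)f=\int_\RR b_\tau(\Theta)\,e^{-i\tau\Theta}\,e^{i\tau\Lambda}\beta(\Lambda/N)f\,d\tau .
$$
The rotations $e^{-i\tau\Theta}$ are isometries. We apply Lemma \ref{wave} with $T=2^i/\mu$, $i\ge0$, and sum over $i$ and over the cutoffs. This proves \eqref{weak}.

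It remains to remove the factor $R^\eps$. If $R\le K^{C_0}$, it is absorbed in $K^{C_0\eps}$. The case $R=K^{C_0}$ and the second inequality of Lemma \ref{compare} then give the bound for $R=\infty$. The first inequality of that lemma gives it for all $R\ge K^{C_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
If $\gamma\le\frac1{2d}$, Proposition \ref{bump} with $r=2$ and Lemma \ref{smooth}(iii) give $\delta(p,2)=\delta_H(p,2)=0$.

For the converse, take the Jacobi matrix with columns
$$
(1,0,0),\qquad(\theta-\sin\theta,\,1-\cos\theta,\,0),\qquad(0,0,e_j\sin\tfrac\theta2),\quad1\le j\le2m-2 .
$$
Its determinant is $(1-\cos\theta)\sin^{2m-2}(\theta/2)$, which vanishes to order $\kappa=d-1$. By Proposition \ref{criterion} and Lemma \ref{compare},
$$
\delta(p,2)\ge\delta_H(p,2)\ge\frac{2d\gamma-1}{8(d-1)}.
$$
This is positive when $\gamma>\frac1{2d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
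For $\gamma\le\frac1{2d}$, use Proposition \ref{bump} with $r=p$ and Lemma \ref{smooth}(iii).

By \cite{CKS}, if $F$ is supported in $[\frac12,\frac32]$, $s>d/2$ and $1<q<\infty$, then $F(\cL/R)$ has norm $O(\|F\|_{H^s})$ on $L^q$, uniformly in $R$. For $F=\psi_K$ this is $O(K^{(d-1)/2+\eps})$. Interpolate this bound, for $q$ large, with the bound $K^{1/(2d)+\eps}$ on $L^{p_d}$. Up to $\eps$, the resulting exponent is the affine function of $\gamma$ that equals $\frac1{2d}$ at $\gamma=\frac1{2d}$ and $\frac{d-1}2$ at $\gamma=\frac12$. This is the second bound in the theorem.

Finally, $\delta\ge\delta_H\ge\delta_E$ by Lemma \ref{compare} and Martini's lower bound.
\end{proof}

\section{Final remarks}

\subsubsection*{The order $2d-1$ is maximal}
The Wronskians of pairs taken from $1,\theta,\cos\theta,\sin\theta$ lie in the span of $1$, $\cos\theta$, $\sin\theta$, $\theta\cos\theta$ and $\theta\sin\theta$. Laplace expansion then shows that every Jacobi matrix satisfies
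$$
(1+s^2)^m\det B=Q\arctan s+P,\qquad\deg P,\ \deg Q\le2m .
$$
If $Q=0$ and $\det B\not\equiv0$, the order of vanishing is at most $2m$. Otherwise let $s^a$ be the exact power of $s$ dividing $Q$. If the order exceeds $a$, then $s^a$ divides $P$ too. The derivative of $\arctan s+P/Q$ is then a nonzero rational function whose numerator has degree at most $4m-2a$. So the order is at most $4m+1$, and Proposition \ref{pade} cannot be improved.

\subsubsection*{The remaining range}
This suggests that, for $n\ge3$, $\delta(p)=0$ exactly when $\gamma\le\frac1{4d}$. We have proved only the necessity of this condition. The constant $8(2d-1)$ in Theorem \ref{main} comes from using the linear approximation \eqref{graph}, and we do not expect it to be optimal.

\subsubsection*{The three-sphere}
When $n=2$ there are no $w$-directions, so the linearization used for Proposition \ref{pade} is not available. This is why Theorem \ref{main} starts with $S^5$, while Theorems \ref{mixed} and \ref{upper} include $S^3$.

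\end{document}
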